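# A commutator formula for all pairs of operators $Q_{m,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garsia, Haglund, Xin and Zabrocki used Pieri rules to show that the commutator of $Q_{a,1}$ and $Q_{b,-1}$ is a Macdonald eigenoperator, given by a plethystic evaluation of $h_{a+b}$. Their identity is among the defining relations of the elliptic Hall algebra. These relations concern only pairs of vectors whose triangle has no interior lattice point. We remove this restriction, together with every coprimality hypothesis. The commutator of any two generators is given by a closed formula, with one term for each of the convex lattice paths in the triangle specified below. From it we determine exactly which ordered monomials occur in a commutator. We also show that the commutators found by these four authors are the only nonzero ones that are Macdonald eigenoperators. Finally, we express the ordered coefficients as sums over pairs of standard tableaux whose shape is a plane partition.

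## I. Introduction

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$. Put $\kappa=qt$, $M_k=(1-q^k)(1-t^k)$ and $M=M_1$. In plethystic notation, let
$$
D_kF[X]=F\big[X+\tfrac Mz\big]\sum_{i\ge0}(-z)^ie_i[X]\,\Big|_{z^k}\qquad(k\in\mathbb Z). \tag{I.1}
$$
These operators belong to a family $Q_{m,n}$, indexed by the nonzero lattice vectors with $m\ge0$, which is studied in [1] and [6]. We normalize it by $Q_{0,1}=-\underline e_1$, where the underline denotes multiplication, and by $Q_{1,k}=D_k$ for all integers $k$. Thus our $Q_{m,-n}$ is $(-1)^n$ times the $*$-adjoint of $Q_{m,n}$.

Let $\Delta_F$ be the operator that multiplies the modified Macdonald polynomial $\widetilde H_\mu$ by $F[B_\mu]$, where $B_\mu$ is the sum of the weights $q^it^j$ of the cells of $\mu$. The main identity of Garsia, Haglund, Xin and Zabrocki [6, Theorems I.1 and I.4] is
$$
\tfrac1M\,[Q_{a,1},Q_{b,-1}]=Q_{a+b,0}=\frac{\kappa}{\kappa-1}\,\Delta_{h_{a+b}[(MX-1)(1/\kappa-1)]}. \tag{I.2}
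$$
Our purpose is to extend it to arbitrary pairs of vectors.

Write $d(x)$ for the greatest common divisor of the coordinates of $x$, and $x\wedge y=x_1y_2-x_2y_1$. For coprime $x$ the operators $Q_x,Q_{2x},\dots$ commute. They define a formal alphabet $Y_x$ and operators $P_{kx}$ by
$$
Q_{kx}=\frac{\kappa}{\kappa-1}\,h_k[(1-1/\kappa)Y_x],\qquad P_{kx}=p_k[Y_x]. \tag{I.3}
$$
In particular $P_x=Q_x$ for coprime $x$. The $P_x$ are the standard generators of the elliptic Hall algebra $\mathcal E$ of Burban and Schiffmann [3], whose action on $\Lambda$ was constructed in [5] and [17]. Apart from the commutation of parallel generators, the defining relations of $\mathcal E$ are
$$
[P_u,P_v]=M_{d(u)d(v)}\,Q_{u+v}. \tag{I.4}
$$
They are imposed when $v\wedge u>0$, one of $u,v$ is coprime, and the triangle with vertices $0,v,u+v$ has no interior lattice point.

Other commutators are reached by a recursion on triangles; see [3] and [9, §4]. Garsia and Mellit [7] obtained a generating function identity for two rays that span the lattice. Morton and Samuelson [10] found all commutators in the one-parameter limit where $\mathcal E$ becomes an enveloping algebra. Neguţ identified the generators with explicit rational functions [11], and expressed commutators with $D_k$ through a larger family of such functions [14]. He also proved a divisibility by $M$ for general commutators [13], without computing their coefficients. We know of no earlier closed expression for a general commutator in terms of the generators.

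A *vector partition* $\gamma=(\gamma_1,\dots,\gamma_r)$ is a multiset of nonzero lattice vectors in a half-plane, listed counterclockwise. Placed end to end, its parts form a convex path. We set $P_\gamma=P_{\gamma_1}\cdots P_{\gamma_r}$, and let $z_\gamma$ be the product of the $d(\gamma_i)$ and of the factorials of the multiplicities of the parts.

For $v\wedge u>0$, let $\Gamma(u,v)$ be the finite set of vector partitions of $u+v$ whose parts satisfy $v\wedge\gamma_i\ge0$ and $\gamma_i\wedge u>0$. Let $\Gamma^\circ(u,v)$ consist of those with no part parallel to $v$. For $\gamma\in\Gamma(u,v)$ put
$$
\begin{gathered}
A_i=\gamma_i\wedge(u-\gamma_{i+1}-\cdots-\gamma_r),\qquad
j(\gamma)=d(v)-\sum_{\gamma_i\parallel v}d(\gamma_i),\\
N(\gamma)=\tfrac12\Big(d(u)+d(v)+\sum_{i}\big(A_i-d(\gamma_i)\big)\Big).
\end{gathered} \tag{I.5}
$$
Here $A_i$ is twice the area of the triangle formed by the point $v$ and the $i$-th edge of the path. By Pick's theorem, $N(\gamma)$ counts the lattice points of the closed triangle $0,v,u+v$ that lie strictly on the same side of the path as $v$. Finally, write
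$$[P,Z]_A=PZ-\kappa^{-A}ZP.$$

**Theorem I.1.** *For all lattice vectors $u,v$ with $v\wedge u>0$,*
$$
[P_u,P_v]=\frac{M_{d(u)}}{\kappa^{d(u)}-1}\sum_{\gamma\in\Gamma(u,v)}\frac{j(\gamma)\,\kappa^{N(\gamma)}}{z_\gamma}\,
\big[P_{\gamma_1},[P_{\gamma_2},\dots[P_{\gamma_r},1]_{A_r}\dots]_{A_2}\big]_{A_1}. \tag{I.6}
$$
*This holds in $\mathcal E$, and as an identity of operators on $\Lambda$ when $u_1,v_1\ge0$.*

For $u=(a,1)$ and $v=(b,-1)$, the parts are $(\lambda_i,0)$ with $\lambda\vdash a+b$. Then $A_i=\lambda_i$ and $j=N=1$, so I.6 is the power sum expansion of I.2. For $u=(1,2)$ and $v=(1,-2)$ it gives
$$
\tfrac1M[D_2,D_{-2}]=\frac{\kappa^2}{\kappa-1}\,\Delta_{h_2[(MX-1)(1/\kappa^2-1)]}+D_{-1}D_1-\tfrac1\kappa D_1D_{-1}.
$$

The ordered monomials $P_\gamma$ are linearly independent. The next result says which of them occur in a commutator, and gives the first order term of each coefficient as a product.

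**Theorem I.2.** *For $v\wedge u>0$ we have $[P_u,P_v]=\sum_{\gamma\in\Gamma^\circ(u,v)}c_\gamma P_\gamma$, where $c_\gamma\in M\,\mathbb Q[q^{\pm1},t^{\pm1}]$ and*
$$
\frac{c_\gamma}{t-1}\Big|_{t=1}=\frac{d(u)\,d(v)}{z_\gamma}\;q^{N(\gamma)}\prod_{i=1}^r\big(1-q^{-A_i}\big)\ne0. \tag{I.7}
$$

As a consequence, the eigenoperator property in I.2 has no further instances.

**Theorem I.3.** *Let $u_1,v_1\ge0$ and $v\wedge u>0$. Then $[Q_u,Q_v]$ is diagonal in the basis $\{\widetilde H_\mu\}$ if and only if $u=(a,1)$ and $v=(b,-1)$ for some $a,b$.*

It remains to find the coefficients $c_\gamma$ exactly. Every $Q_x$ with $0<x_1<x_2$ is a polynomial in $Q_{0,1}$ and $Q_{1,1}$. A polynomial $Z$ in such $Q_x$, of bidegree $(m,n)$, therefore has a *symbol* $\Xi_Z(y_1,\dots,y_n)$. As in [6], it is obtained by replacing each word $Q_{a_1,1}\cdots Q_{a_n,1}$ by $y_1^{a_1}\cdots y_n^{a_n}$. Theorem I.3 of [6] recovers $Z\cdot1$ from the values of the symbol at ordinary standard tableaux. With three-dimensional tableaux we can recover $Z$ itself.

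A plane partition is a finite order ideal $\pi\subset\mathbb N^3$. Give the cell $c=(i,j,k)$ the weight $w_c=q^it^j\kappa^{-k}$, and set
$$
\begin{gathered}
g(z)=\frac{(1-qz)(1-tz)(1-z/\kappa)}{(1-z/q)(1-z/t)(1-\kappa z)},\qquad
\psi_\pi(z)=\frac1{1-z}\prod_{c\in\pi}g(z/w_c),\\
\rho(\pi,c)=(1-z/w_c)\,\psi_\pi(z)\Big|_{z=w_c}.
\end{gathered} \tag{I.8}
$$
A standard tableau $S$ of shape $\pi$ is a listing $S(1),\dots,S(n)$ of its cells whose initial segments $S^{(k)}$ are plane partitions. We write $w_S(k)$ for the weight of $S(k)$. For two tableaux of the same shape, put
$$
wt(S,T)=\prod_{k=1}^n\rho\big(S^{(k-1)},S(k)\big)\prod_{(c,c')}g(w_c/w_{c'}),
$$
where the last product runs over the pairs in which $c$ precedes $c'$ in $S$ and follows it in $T$. We shall see that every factor is finite and nonzero. Let $\beta_k=M_k/(1-\kappa^{-k})$.

**Theorem I.4.** *Let $Z$ be as above. Then $Z=\sum_\gamma c_\gamma(Z)P_\gamma$, summed over the vector partitions of $(m,n)$ whose parts satisfy $0<x_1<x_2$, where*
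$$
c_\gamma(Z)=\frac{\beta_1^{\,n}}{z_\gamma\prod_i\beta_{d(\gamma_i)}}\sum_{(S,T)}wt(S,T)\;
\Xi_Z\big(w_T(n),\dots,w_T(1)\big)\;\Xi_{P_\gamma}\Big(\tfrac1{w_S(1)},\dots,\tfrac1{w_S(n)}\Big). \tag{I.9}
$$
*The sum is over pairs of standard tableaux whose common shape is a plane partition with $n$ cells.*

The restriction $0<x_1<x_2$ costs nothing. A finite set of vectors in a half-plane can be moved by $SL_2(\mathbb Z)$ into the region $x_1>0$, and then sheared into $0<x_1<x_2$. So I.9 gives the ordered expansion of every product of generators from a half-plane, and of every $[Q_u,Q_v]$. These coefficients were previously accessible as $n$-fold contour integrals, through the orthogonality theorem of [11], on which our proof rests.

Section 1 states the known results that we use. Section 2 proves Theorems I.1, I.2 and I.3. Section 3 develops Pieri rules for plane partitions and proves Theorem I.4.

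## 1. Preliminaries

Let $\mathcal E$ be the $\mathbb Q(q,t)$-algebra generated by the $P_x$, for $x\in\mathbb Z^2\setminus\{0\}$, subject to I.4 and to the commutation of parallel generators. This is the elliptic Hall algebra with trivial central charge. It is graded by $\mathbb Z^2$. Our $P_x$ is $\kappa^{d(x)/2}$ times the generator of [15, Definition 3.5].

The relations show that $SL_2(\mathbb Z)$ acts on $\mathcal E$ by automorphisms, through its action on the indices. They also show that $P_{m,n}\mapsto P_{n,m}$ defines an anti-automorphism $\tau$.

A *half-plane* $H$ will mean the lattice vectors on one side of a rational line through the origin, together with one of the two rays of that line. Let $\mathcal E_H$ be the subalgebra generated by the $P_x$ with $x\in H$.

**Proposition 1.1** ([3]; see [15, §3.8]). *The $P_\gamma$ with parts in $H$ form a basis of $\mathcal E_H$.*

**Proposition 1.2** ([17, Theorem 3.1]; see [2, §3.3] for the formulas). *Let $H$ be the region $x_1>0$ together with either vertical ray. Then $\mathcal E_H$ acts faithfully on $\Lambda$, the operator $P_{m,n}$ raises degree by $n$, and*
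$$
P_{1,k}=D_k,\qquad P_{0,d}=-\underline p_d,\qquad P_{0,-d}=M_d\,p_d^\perp,\qquad P_{d,0}=\Delta_{p_d[1-MX]}\qquad(d>0).
$$

In the notation of [2], our $h_k[Y_{m,n}]$ is $(-1)^{kn}e_k[-MX^{m,n}]$. We need Neguţ's constant term formula for this operator, with its geometric series expanded.

**Proposition 1.3** ([11], [12]; see [2, §3.6]). *For coprime $(m,n)$ with $m>0$,*
$$
h_k[Y_{m,n}]=\sum\kappa^{\sum_i(y_i-\lceil in/m\rceil)}\,D_{y_1-y_0}D_{y_2-y_1}\cdots D_{y_{km}-y_{km-1}}, \tag{1.1}
$$
*summed over the integer sequences with $y_0=0$, $y_{km}=kn$ and $y_i\ge in/m$.*

Only finitely many terms act nontrivially on a given symmetric function. Indeed, if $y_i$ is large, the factors to the right of the $i$-th one lower the degree too far.

Next we fix the symbols, following [1]. Let $(m,n)=k(m_0,n_0)$ with $0<m<n$ and $(m_0,n_0)$ coprime. Choose $x$ with $(m_0,n_0)\wedge x=1$ and $0<x_2<n_0$, and put $x'=(m,n)-x$. Both $x$ and $x'$ are coprime and lie in the closed cone spanned by $(0,1)$ and $(1,1)$. By I.4,
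$$
Q_{m,n}=\tfrac1M[Q_x,Q_{x'}]. \tag{1.2}
$$
Iterating, we write $Q_{m,n}$ as a multiple of a nested commutator of $n\ge2$ factors, each equal to $Q_{0,1}$ or $Q_{1,1}$. Inverting I.3 writes $P_{m,n}$ as a polynomial in such $Q$'s. We always use the symbols obtained in this way.

For a Laurent polynomial $\Xi$ in $n$ variables and an integer $b$, define
$$
\partial_b\Xi=\sum_{i=1}^n\Xi(y_1,\dots,y_{i-1},z,y_i,\dots,y_{n-1})\prod_{j=i}^{n-1}g(z/y_j)\;\Big|_{z^b}, \tag{1.3}
$$
where $g$ is expanded as a power series.

**Proposition 1.4** ([11, Proposition 5.7]; see [15, §§3.3, 3.7, 3.8]). *The subalgebra generated by the $P_x$ with $x_2>0$ has a bilinear form such that*
$$
\langle P_\gamma,P_{\gamma'}\rangle=\delta_{\gamma\gamma'}\,z_\gamma\prod_i\beta_{d(\gamma_i)},\qquad
\langle Z,\;Q_{b_1,1}\cdots Q_{b_n,1}\rangle=\beta_1^{\,n}\,\partial_{b_1}\cdots\partial_{b_n}\Xi_Z. \tag{1.4}
$$

This is the bialgebra pairing of [15], after identifying $P_{-x}$ with $P_x$ and applying $\tau$. The second equality expresses its compatibility with the coproduct.

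## 2. Proofs of the commutator identities

We prove Theorem I.1 by factoring a sum over lattice paths along a line. Cutting a path at the corners of its convex hull is the classical Wiener–Hopf device for random walks [18]. In our setting it reflects the Harder–Narasimhan product of [3] and the factorization of the $R$-matrix in [15]. The commutation 2.2 below corresponds to the formula in [3] for a Hecke operator acting on the sum of all vector bundles. Conjugation by ordered products in a quantum torus is familiar from wall-crossing [8].

Formula I.6 is covariant under $SL_2(\mathbb Z)$. We may therefore assume that $u=(0,d)$, so that $v_1>0$. By Proposition 1.2 it is enough to prove the identity on $\Lambda$. Write $v=d'v_0$ with $v_0$ coprime, and let $\ell$ be the line spanned by $v$.

Adjoin $s=\kappa^{1/2}$. Introduce symbols $\varepsilon^a$, for $a\in\mathbb Z^2$, which commute with all operators and satisfy
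$$\varepsilon^a\varepsilon^b=s^{-a\wedge b}\,\varepsilon^{a+b}.$$
A *series* is a formal sum $U=\sum_{a_1\ge0}U_a\varepsilon^a$ in which $U_a$ is an operator raising degree by $a_2$ plus a constant independent of $a$. Call $U$ *upper* if, for each $a_1$, we have $U_a=0$ for $a_2\ll0$. Call it *lower* if the same holds for $a_2\gg0$.

Consider a product consisting of upper series, followed by one arbitrary series, followed by lower series. Such a product is well defined and may be bracketed in any way. To see this, fix the total exponent and a symmetric function $f$. The first coordinates of the exponents can be chosen in finitely many ways. For each right-hand partial product, the second coordinate of its exponent is bounded below, since otherwise that partial product kills $f$. It is also bounded above, because either its factors are all lower or the remaining factors are all upper. Hence only finitely many terms contribute.

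Set
$$
\mathcal D=s^{-1}\sum_{k\in\mathbb Z}D_k\,\varepsilon^{(1,k)},\qquad C=\frac{M_d}{s^d-s^{-d}},\qquad L=P_u+C\varepsilon^{-u}. \tag{2.1}
$$
By I.4 we have $[P_u,D_k]=M_dD_{k+d}$. Also $[\varepsilon^{-u},\varepsilon^{(1,k+d)}]=(s^{-d}-s^d)\,\varepsilon^{(1,k)}$. Therefore
$$
L\mathcal D=\mathcal DL. \tag{2.2}
$$

A *walk* is a finite sequence of steps $(1,k)$ starting at the origin. Its weight is the product, from left to right, of the corresponding terms of $\mathcal D$. Let $G$ be the total weight of the walks whose vertices, other than the origin, lie strictly above $\ell$. This sum is locally finite for the same reason as 1.1. For coprime $x$ with $x_1>0$, put
$$
\Theta_x=\sum_{k\ge0}s^{-k}h_k[Y_x]\,\varepsilon^{kx}=\exp\Big(\sum_{k\ge1}\frac{s^{-k}}kP_{kx}\,\varepsilon^{kx}\Big),
$$
and abbreviate $\Theta=\Theta_{v_0}$.

**Lemma 2.1.**

*a) $G$ is the product of the $\Theta_x$ with $x$ strictly above $\ell$, taken in order of increasing slope.*

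*b) The series $K=G(1-\mathcal D)$ is supported on and below $\ell$, and its part on $\ell$ is $\Theta^{-1}$.*

**Proof.** Let $x=(m,n)$ be coprime. Take a walk from $0$ to $kx$, with heights $y_i$, that stays weakly above its chord. The product of its $\varepsilon$'s is $\kappa^{\alpha}\varepsilon^{kx}$, where $\alpha=\sum_i(y_i-in/m)$ is the area between the walk and the chord. We have
$$\sum_{i=1}^{km}\big(\lceil in/m\rceil-in/m\big)=k(m-1)/2.$$
So by 1.1 these walks have total weight $s^{-km}s^{k(m-1)}h_k[Y_x]\,\varepsilon^{kx}$. Summing over $k$ gives $\Theta_x$.

Cut an arbitrary walk at the corners of its lower convex hull. This writes it uniquely as a concatenation of walks of the preceding kind, with chords of strictly increasing slopes. The walk stays strictly above $\ell$ exactly when the first of these slopes exceeds that of $\ell$. This proves a).

In $G-G\mathcal D$, every nonempty walk counted by $G$ cancels. So $1-K$ is the total weight of the nonempty walks that stay strictly above $\ell$ until their last step and end on or below $\ell$. Let $J$ be the contribution of those that end on $\ell$. Cutting the walks counted by $\Theta$ at their returns to $\ell$ gives $\Theta=(1-J)^{-1}$. This proves b). ∎

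Let $W_j$ be the coefficient of $\varepsilon^{jv_0}$ in $G\varepsilon^{-u}G^{-1}$. Note that $W_0=0$.

**Proposition 2.1.**
$$
\Theta^{-1}P_u\,\Theta=P_u+C\sum_{j\ge1}W_j\,\varepsilon^{jv_0}. \tag{2.3}
$$

**Proof.** Both $G$ and $K$ equal $1$ plus terms with $a_1\ge1$, so they are invertible. The series $G^{\pm1}$ are upper, the series $K^{\pm1}$ are lower, and $L$ is both. By 2.2,
$$
GLG^{-1}=GL(1-\mathcal D)K^{-1}=G(1-\mathcal D)LK^{-1}=KLK^{-1}.
$$
We compare the parts of the two sides that are supported on $\ell$.

Since $G^{\pm1}-1$ is supported strictly above $\ell$, the part of $GP_uG^{-1}$ on $\ell$ is $P_u$. So the left side gives the right side of 2.3.

By Lemma 2.1 b), $K\varepsilon^{-u}K^{-1}$ is supported strictly below $\ell$, and the part of $KP_uK^{-1}$ on $\ell$ is $\Theta^{-1}P_u\Theta$. ∎

**Proof of Theorem I.1.** The $\varepsilon^{jv_0}$ commute with one another. Apply the derivation $\varepsilon^{jv_0}\mapsto j\varepsilon^{jv_0}$ to 2.3 and conjugate by $\Theta$. This gives
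$$
\sum_{k\ge1}s^{-k}[P_u,P_{kv_0}]\,\varepsilon^{kv_0}=C\;\Theta\Big(\sum_{j\ge1}jW_j\,\varepsilon^{jv_0}\Big)\Theta^{-1}. \tag{2.4}
$$
Conjugation by $\Theta_x$ is the operator
$$
\exp\Big(\sum_k\frac{s^{-k}}k\operatorname{ad}(P_{kx}\varepsilon^{kx})\Big)=\sum_\lambda\frac{s^{-|\lambda|}}{z_\lambda}\prod_i\operatorname{ad}(P_{\lambda_ix}\,\varepsilon^{\lambda_ix}).
$$
Use this for $\Theta$ and for each factor of $G$. Only finitely many of those factors affect the coefficient of $\varepsilon^v$ in 2.4, and we obtain
$$
s^{-d'}[P_u,P_v]\,\varepsilon^v=C\sum_{\gamma\in\Gamma(u,v)}\frac{j(\gamma)}{z_\gamma}\,s^{-\sum_id(\gamma_i)}\operatorname{ad}(P_{\gamma_1}\varepsilon^{\gamma_1})\cdots\operatorname{ad}(P_{\gamma_r}\varepsilon^{\gamma_r})\,\varepsilon^{-u}.
$$
With $w=\gamma_{i+1}+\cdots+\gamma_r-u$ we have $\gamma_i\wedge w=-A_i$. Hence, for any operator $Z$,
$$
\operatorname{ad}(P_{\gamma_i}\varepsilon^{\gamma_i})(Z\varepsilon^w)=s^{A_i}\,[P_{\gamma_i},Z]_{A_i}\,\varepsilon^{\gamma_i+w}.
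$$
Finally $C=s^dM_d/(\kappa^d-1)$. The total power of $s$ is thus $d+d'+\sum_i(A_i-d(\gamma_i))=2N(\gamma)$, and I.6 follows. ∎

We return to general $u,v$ with $v\wedge u>0$, and keep the notation $u=du_0$ and $v=d'v_0$. Three elementary properties of $\gamma\in\Gamma(u,v)$ will be needed.

- Write $\gamma_1+\cdots+\gamma_{i-1}=\alpha v+\alpha'u$, with $0\le\alpha<1$ and $\alpha'\ge0$. Then
$$A_i=(1-\alpha)\,v\wedge\gamma_i+\alpha'\,\gamma_i\wedge u.$$
The parts parallel to $v$ come first and have $A_i=0$. All other parts have $A_i>0$.
- Some part is not parallel to $v$, and so $j(\gamma)\ge1$.
- The integer $A_r=\gamma_r\wedge u$ is divisible by $d$. Hence the innermost bracket $(1-\kappa^{-A_r})P_{\gamma_r}$ absorbs the denominator of I.6.

Let $\mathcal R=\mathbb Q[q^{\pm1},t^{\pm1}]$. For a cone $\mathcal C$, let $\mathcal B_{\mathcal C}$ be the $\mathcal R$-algebra generated by the $P_x$ with $x\in\mathcal C$.

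**Lemma 2.2.**

*a) If $\mathcal C$ is the open cone spanned by $u$ and $v$, then $[P_u,P_v]\in M\mathcal B_{\mathcal C}$.*

*b) If $\mathcal C$ is this cone or its closure, the $P_\gamma$ with parts in $\mathcal C$ form an $\mathcal R$-basis of $\mathcal B_{\mathcal C}$. Moreover $\mathcal B_{\mathcal C}/(t-1)$ is the polynomial ring over $\mathbb Q[q^{\pm1}]$ in the $P_x$ with $x\in\mathcal C$.*

**Proof.** For a), use induction on $d(v)$. In I.6, a part parallel to $v$ has the form $kv_0$ with $k<d(v)$, and it acts by an ordinary commutator. By induction, $[P_{kv_0},P_x]\in M\mathcal B_{\mathcal C}$ for all $x\in\mathcal C$. So this commutator maps $\mathcal B_{\mathcal C}$ into $M\mathcal B_{\mathcal C}$. All other parts lie in $\mathcal C$. Thus every term of I.6 lies in $M_d\mathcal B_{\mathcal C}$.

For b), define the length of a product of generators as the sum of the Euclidean lengths of their indices. Only finitely many lengths lie below a given bound. By a), interchanging two adjacent nonparallel factors $P_x,P_y$ introduces $M$ times an $\mathcal R$-combination of products in which $x,y$ are replaced by vectors strictly between them, with the same sum. These products are shorter, by the triangle inequality. Induction on length shows that the $P_\gamma$ span $\mathcal B_{\mathcal C}$, and they are independent by Proposition 1.1. The last assertion now follows from a). ∎

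**Proof of Theorem I.2.** The form of the expansion and the divisibility by $M$ are given by Lemma 2.2. Divide I.6 by $M_d$ and reduce modulo $t-1$. The terms with a part parallel to $v$ vanish, as the proof of Lemma 2.2 a) shows. Every other nested bracket becomes $\prod_i(1-q^{-A_i})\,P_\gamma$. Since $M_d/(t-1)$ equals $d(q^d-1)$ at $t=1$, we obtain I.7. Its right side is nonzero because every $A_i$ is positive. ∎

**Proof of Theorem I.3.** Sufficiency is I.2. For necessity, let $\mathcal C$ be the closed cone spanned by $u$ and $v$. The operation $[\ ,\ ]/(t-1)$ induces a Poisson bracket on the polynomial ring $\mathcal B_{\mathcal C}/(t-1)$. The image of $Z=[Q_u,Q_v]/(t-1)$ in this ring is
$$
\overline Z=\sum_{i=1}^{d}\sum_{j=1}^{d'}\frac{\partial Q_u}{\partial P_{iu_0}}\,\frac{\partial Q_v}{\partial P_{jv_0}}\,\{P_{iu_0},P_{jv_0}\}. \tag{2.5}
$$
By I.3, the partial derivatives are nonzero polynomials in the variables of the two boundary rays, of bidegrees $(d-i)u_0$ and $(d'-j)v_0$. By Theorem I.2, the brackets are nonzero and involve only interior variables. So different terms of 2.5 cannot cancel. It follows that:

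- $\overline Z\ne0$;
- $\overline Z$ involves $P_{u_0}$ if $d>1$, and $P_{v_0}$ if $d'>1$;
- $\overline Z$ involves $P_w$ for every lattice point $w$ interior to the parallelogram spanned by $u$ and $v$, since $\{w,u+v-w\}\in\Gamma^\circ(u,v)$.

Suppose that $Z$ is diagonal. Being nonzero, it must preserve degree, so $u=(a,n)$ and $v=(b,-n)$ with $n\ge1$. By Proposition 1.2, $Z$ commutes with every $P_{k,0}$. Hence $\{P_{k,0},\overline Z\}=0$.

We claim that $\overline Z$ involves only horizontal variables. If not, discard the monomials that involve only horizontal variables; these Poisson commute with $P_{k,0}$. Let $Z_0$ be the sum of the remaining terms with the fewest factors. For $w$ not horizontal, Theorem I.2 shows that $\{P_{k,0},P_w\}$ is $\lambda_{k,w}P_{w+(k,0)}$ plus terms with at least two factors, where $\lambda_{k,w}\ne0$. Therefore
$$\sum_{w_2\ne0}\lambda_{k,w}\,P_{w+(k,0)}\,\frac{\partial Z_0}{\partial P_w}=0.$$
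For large $k$, the variables $P_{w+(k,0)}$ that appear here do not occur in $Z_0$. So all these partial derivatives vanish, a contradiction.

It follows that $d=d'=1$ and that every interior lattice point of the parallelogram is horizontal. The parallelogram then has $n(a+b)-1$ interior lattice points, of which $a+b-1$ are horizontal. Thus $n=1$. ∎

## 3. Pieri rules for plane partitions and tableaux expansions

The operators of this section are a degenerate form of the MacMahon module of Feigin, Jimbo, Miwa and Mukhin [4], and Lemma 3.1 and Proposition 3.1 are essentially theirs. We include short proofs in our normalization. A relation between plane partitions and convex paths with slopes in a unit interval also appears in the work of Pădurariu and Toda [16].

Put $(q_1,q_2,q_3)=(q,t,1/\kappa)$, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors of $\mathbb Z^3$. From I.8,
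$$
g(z)g(1/z)=1,\qquad g(1)=-1,\qquad g(0)=g(\infty)=1. \tag{3.1}
$$
The value $g(w_c/w_{c'})$ can be zero or infinite only if $c-c'\in\pm\mathbf e_i+\mathbb Z(1,1,1)$ for some $i$. In that case $c$ and $c'$ are comparable. So the value is finite and nonzero for incomparable cells.

**Lemma 3.1.** *The poles of $\psi_\pi$ are simple. They are the weights of the addable and removable cells of $\pi$, and these weights are distinct.*

**Proof.** Let $I=\mathbb N^3\setminus\pi$. In three independent variables,
$$
1-\prod_{i}(1-\xi_i)\sum_{c\in\pi}\xi^c=\prod_i(1-\xi_i)\sum_{c\in I}\xi^c=\sum_cm_c\,\xi^c,
$$
where $m_c$ is the sum of $(-1)^{|J|}$ over the subsets $J\subseteq\{1,2,3\}$ with $c-\sum_{i\in J}\mathbf e_i\in I$. Setting $\xi_i=1/q_i$ gives
$$\psi_\pi(z)=\prod_c(1-z/w_c)^{-m_c}.$$
Now $m_c=0$ unless $c\in I$ and $c-(1,1,1)\notin I$. There is at most one such $c$ of each weight.

For such a cell, $m_c=1-V+E$, where $V$ and $E$ count the vertices and edges of a graph. Its vertices are the $i$ with $c-\mathbf e_i\in I$, and its edges are the pairs $\{i,j\}$ with $c-\mathbf e_i-\mathbf e_j\in I$. Thus $m_c\le1$, with equality exactly when the graph is empty or a triangle. In the first case $c$ is addable. In the second case $c-(1,1,1)$, which has the same weight, is removable. ∎

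Since $\psi_\pi(z)\sim-1/z$ at infinity, we have the partial fraction expansion $\psi_\pi(z)=\sum_c\rho(\pi,c)/(1-z/w_c)$, summed over the addable and removable cells. Expanding at $0$ and at $\infty$ gives
$$
\sum_c\rho(\pi,c)\,w_c^{-k}=\begin{cases}\psi_\pi(z)\big|_{z^k}&\text{if }k\ge0,\\ 1&\text{if }k=-1.\end{cases} \tag{3.2}
$$
This takes the place of the summation formulas for the Pieri coefficients in [6].

Let $\prec$ be the lexicographic order on cells. For $c$ addable to $\pi$, set
$$\eta(\pi,c)=\prod_{c'\in\pi,\;c'\succ c}g(w_c/w_{c'}).$$
Each $c'$ here is incomparable with $c$. On the vector space with the plane partitions as basis, define
$$
E_a\,\pi=\sum_{c\text{ addable}}w_c^{\,a}\,\eta(\pi,c)\,(\pi+c),\qquad
F_b\,\pi=\sum_{c\text{ removable}}w_c^{-b}\,\frac{\rho(\pi-c,c)}{\eta(\pi-c,c)}\,(\pi-c). \tag{3.3}
$$

**Proposition 3.1.** *For $a\le1$ and $b\in\{0,1\}$,*
$$
[F_b,E_a]\,\pi=\Big(\psi_\pi(z)\big|_{z^{b-a}}+\delta_{a,1}\delta_{b,0}\Big)\,\pi. \tag{3.4}
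$$

**Proof.** An off-diagonal term of the commutator takes $\sigma+c'$ to $\sigma+c$, where $c\ne c'$ are both addable to some $\sigma$. Its coefficient is $w_c^aw_{c'}^{-b}$ times
$$
\frac{\eta(\sigma+c',c)\,\rho(\sigma+c,c')}{\eta(\sigma+c,c')}-\frac{\eta(\sigma,c)\,\rho(\sigma,c')}{\eta(\sigma,c')}.
$$
We have $\rho(\sigma+c,c')=g(w_{c'}/w_c)\,\rho(\sigma,c')$. Whichever of $c,c'$ is lexicographically larger, 3.1 gives
$$
\frac{\eta(\sigma+c',c)}{\eta(\sigma+c,c')}=g(w_c/w_{c'})\,\frac{\eta(\sigma,c)}{\eta(\sigma,c')}.
$$
So the off-diagonal coefficient vanishes.

For a removable cell $c$ we have $\rho(\pi,c)=g(1)\rho(\pi-c,c)=-\rho(\pi-c,c)$. The diagonal coefficient is therefore $\sum_c\rho(\pi,c)\,w_c^{a-b}$, summed over all addable and removable cells. Now apply 3.2. ∎

**Proof of Theorem I.4.** By Lemma 2.2 b), $Z$ is a combination of the stated $P_\gamma$. By Proposition 1.4, it suffices to show that the sum in I.9 equals $\beta_1^{-n}\langle Z,P_\gamma\rangle$.

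Let $\mathcal W$ be the span of the words $y_1^{a_1}\cdots y_k^{a_k}$, of all lengths $k$, in which every exponent is at most $1$. The operators $\partial_b$ preserve $\mathcal W$. Send such a word to $E_{a_1}\cdots E_{a_k}\emptyset$, and write $|\Xi\rangle$ for the image of $\Xi\in\mathcal W$. By 3.3,
$$
|\Xi\rangle=\sum_T\eta(T)\;\Xi\big(w_T(k),\dots,w_T(1)\big)\;\mathrm{shape}(T),\qquad \eta(T)=\prod_i\eta\big(T^{(i-1)},T(i)\big). \tag{3.5}
$$

Let $\theta$ be the derivation of $\mathcal W$, for the concatenation product, that deletes one letter with exponent $1$ in all possible ways. For $b\in\{0,1\}$, move $F_b$ to the right through a word, using 3.4 and $F_b\emptyset=0$. By 3.5, the factor $\psi_\pi(z)$ produced at a given position multiplies the word to its right by $\frac1{1-z}\prod_jg(z/y_j)$. Comparing with 1.3, we find
$$
F_b\,|\Xi\rangle=\sum_{b'\le b}|\partial_{b'}\Xi\rangle+\delta_{b,0}\,|\theta\,\Xi\rangle. \tag{3.6}
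$$
The sum over $b'$ has only finitely many nonzero terms.

We claim that the last term never contributes when we start from $\Xi_Z$. First, $\theta$ sends the symbols of $Q_{0,1}$ and $Q_{1,1}$ to scalars. It therefore kills every nested commutator of at least two such factors, and every product of these commutators. By 1.2, $\theta\,\Xi_Z=0$.

Second, $\theta$ commutes with each $\partial_{b'}$ on $\mathcal W$. Indeed, both composites are sums over two distinct positions. At one position we substitute $z$. At the other, with variable $y$, we take the coefficient of $y^1$. The composites differ only by a possible factor $g(z/y)=1+O(1/y)$. This factor does not affect the coefficient of $y^1$, because no higher power of $y$ occurs. The claim follows.

Now let $b_1,\dots,b_n\in\{0,1\}$ have sum $m$. Iterating 3.6 gives
$$
F_{b_1}\cdots F_{b_n}|\Xi_Z\rangle=\sum_{b_i'\le b_i}\big(\partial_{b_1'}\cdots\partial_{b_n'}\Xi_Z\big)\,\emptyset.
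$$
The operator $\partial_{b'}$ lowers total degree by $b'$, and $\Xi_Z$ is homogeneous of degree $m$. So a term vanishes unless $\sum b_i'=m$, which forces $b_i'=b_i$ for all $i$. By 1.4,
$$
F_{b_1}\cdots F_{b_n}|\Xi_Z\rangle=\beta_1^{-n}\,\langle Z,\;Q_{b_1,1}\cdots Q_{b_n,1}\rangle\;\emptyset. \tag{3.7}
$$

On the other hand, 3.3 and 3.5 give the coefficient of $\emptyset$ on the left as
$$
\sum_{(S,T)}\frac{\eta(T)}{\eta(S)}\;\Xi_Z\big(w_T(n),\dots,w_T(1)\big)\prod_{k=1}^n\rho\big(S^{(k-1)},S(k)\big)\,w_S(k)^{-b_k}.
$$
A pair of cells listed in the same order by $S$ and $T$ contributes $1$ to $\eta(T)/\eta(S)$. If $c$ precedes $c'$ in $S$ and follows it in $T$, the pair contributes $g(w_c/w_{c'})$, by 3.1. So the coefficient equals
$$
\sum_{(S,T)}wt(S,T)\;\Xi_Z\big(w_T(n),\dots,w_T(1)\big)\prod_{k=1}^nw_S(k)^{-b_k}.
$$
Finally, $P_\gamma$ is a linear combination of the words $Q_{b_1,1}\cdots Q_{b_n,1}$ considered in 3.7, with coefficients recorded by $\Xi_{P_\gamma}$. Taking this combination proves I.9. ∎

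**Remark 3.1.** Like the tableaux expansions of [6], formula I.9 is a sum of rational functions with cancellation. We have no cancellation-free formula for $c_\gamma$ beyond the first order term I.7. Such a formula would have to allow signs. For example, write $g(z)=\sum g_kz^k$. Then 1.4 shows that the coefficient of $P_{5,2}$ in $\frac1M[Q_{0,1},Q_{5,1}]$ is
$$
\frac{g_3-g_2}{g_1}=q^2t^2+q+t-1+\frac1{q^2}+\frac1{qt}+\frac1{t^2}.
$$
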